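\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\SPR}{\textsf{SPR}}
\newcommand{\Grow}{\texttt{Grow}}
\newcommand{\Expand}{\texttt{Expand}}

\title{Steiner Point Removal for Nets:\\ A Tight Square-Root Bound in the Doubling Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steiner Point Removal asks for a minor of a weighted graph, on a given set of $k$ terminals, that approximately preserves all terminal distances. The best published bounds on the distortion are $O(\log k)$ and $\Omega(\sqrt{\log k})$, and the lower bound already holds when the terminals form a net. Filtser, Krauthgamer and Trabelsi asked for a better upper bound when the terminals have small doubling dimension $\ddim$.

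We determine the optimal worst-case distortion for nets: it is $\Theta(\sqrt{\ddim})$ as a function of the dimension, and $\Theta(\sqrt{\log k})$ as a function of $k$. Consequently, in every graph and for every terminal set, all distances at any one prescribed scale can be preserved up to a factor $O(\sqrt{\log k})$, which is again optimal. We do not obtain this bound at all scales simultaneously for arbitrary terminal sets.

Short paths in our minor do not follow shortest paths of the graph. They go through the roots of large territories, and cross between territories along a few representative paths. Rare random jumps keep the number of territories near each vertex small, and this lets us protect every representative.
\end{abstract}

\section{Introduction}

We study how to partition a graph into connected clusters, one for each terminal, so that contracting the clusters nearly preserves the distances between terminals.

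\paragraph{Steiner Point Removal (\SPR).}
The input is a connected graph $G=(V,E,w)$ with positive edge weights, and a set $K\subseteq V$ of $k$ terminals. The output is a weighted minor $M$ on the vertex set $K$ with
\[
\forall t,t'\in K,\qquad d_G(t,t')\le d_M(t,t')\le \alpha\cdot d_G(t,t'),
\]
and the aim is to minimize the \emph{distortion} $\alpha$. The optimal distortion is $8$ for trees \cite{G01,CXKR06}, and it is constant for graphs excluding a fixed minor \cite{CCLMST24}. For general graphs, Filtser \cite{Fil18} proved an $O(\log k)$ bound, improving on \cite{KKN15,Che18}. Chen and Tan \cite{CT24} proved a lower bound of $\Omega(\sqrt{\log k/\log\log k})$, which Chandrasekaran, Chekuri, Chen and Zhu \cite{CCCZ26} raised to $\Omega(\sqrt{\log k})$.

Let $\ddim\le\lceil\log_2 k\rceil$ be the doubling dimension of the metric $(K,d_G)$. Filtser, Krauthgamer and Trabelsi \cite{FKT19} gave a short proof of the $O(\ddim)$ bound of Lee and Naor \cite{LN05} for Metric $0$-Extension. They raised the question of whether small $\ddim$ also helps in \SPR.

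\paragraph{Nets.}
We say that $K$ is \emph{$\Delta$-dense} if every vertex is within distance $\Delta$ of $K$ and every edge has weight at most $\Delta$. We call $K$ a \emph{net} if, for some $\Delta$, it is $\Delta$-dense and distinct terminals are at distance at least $\Delta$. For a net, \SPR\ is the task of coarsening a graph to a given resolution by contractions. The $\Omega(\sqrt{\log k})$ lower bound holds in this setting (Section~\ref{sec:lower}). We know of no published $o(\log k)$ upper bound for it.

\subsection{Algorithmic Framework}\label{sec:framework}

Set $\Delta=1$ and $\lambda=\Theta(\sqrt{\ddim})$. We want connected clusters of constant diameter, each containing a terminal, such that the ends of any path of length $1$ are $O(\lambda)$ clusters apart. The standard random partitions may cut such a path about $\ddim$ times, because $2^{\Theta(\ddim)}$ terminals compete for it. We save a square root by combining three ideas.

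\paragraph{Protecting few paths.}
Suppose only a family of paths matters, and at most $\tau$ of them come near any vertex. Then we can favor a few terminals for each path, so that every path in the family meets $O(\log\tau)$ clusters. We can afford $\tau=e^{O(\lambda)}$.

\paragraph{Territories and connectors.}
We grow \emph{territories} from well-separated roots. A territory is a tree of clusters of depth $O(\lambda)$. Whenever two territories come close, we protect just one path between them, called a \emph{connector}. Any other short path between them is replaced by a detour through the two roots and the connector.

\paragraph{Rare jumps.}
The connectors are sparse enough if only $e^{O(\lambda)}$ territories approach any vertex. Delaying each root by a random amount would ensure this if territories grew exactly as balls. However, protecting connectors and finding terminals perturb the growth by a constant in every step, and these errors add up. We therefore use fresh randomness in each round. A territory occasionally jumps ahead, so that a vertex approached by too many territories is swallowed by one of them. Each jump is surrounded by a buffer that later jumps must avoid. Jumps are so rare that the jumping territories themselves add little to the crowding.

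\subsection{Our Contribution}

\begin{theorem}\label{thm:main}
If $K$ is $\Delta$-dense in $G$, then $G$ has a minor $M$ on $K$ such that
\[
\forall t,t'\in K,\qquad d_G(t,t')\le d_M(t,t')\le O(\sqrt{\ddim})\cdot\big(d_G(t,t')+\Delta\big).
\]
In particular, if $K$ is a net, the distortion is $O(\sqrt{\ddim})\le O(\sqrt{\log k})$.
\end{theorem}

The guarantee holds for all pairs in a single minor, and only the terminals are assumed to have small dimension. By Theorem~\ref{thm:lower}, both forms of the bound are tight up to a constant factor. We also obtain two statements about arbitrary graphs. The first is tight by the same lower bound.

\begin{corollary}\label{cor:scale}
For every $G$, every set of $k$ terminals and every $\Delta>0$, there is a minor $M$ on $K$ with $d_M\ge d_G$, in which $d_M(t,t')\le O(\sqrt{\log k})\cdot\Delta$ whenever $d_G(t,t')\le\Delta$.
\end{corollary}

\begin{corollary}\label{cor:hops}
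For every $n$-vertex graph $G$ and every $\Delta>0$, there is a partition into clusters of strong diameter at most $\Delta$ such that any two vertices $u,v$ are joined by a path meeting $O(\sqrt{\log n})\cdot(1+d_G(u,v)/\Delta)$ clusters.
\end{corollary}

\paragraph{What we do not prove.}
We do not remove the additive term in Theorem~\ref{thm:main}, so we do not improve the $O(\log k)$ distortion for unrestricted instances. When the distance to the nearest terminal varies widely, territories of different scales have to overlap, and we do not know how to grow them together.

\subsection{Related Work}

The closest algorithms are the \texttt{Ball-Growing} algorithm of Kamma, Krauthgamer and Nguyen \cite{KKN15}, which enlarges clusters in rounds by exponentially distributed amounts, and the \texttt{Relaxed-Voronoi} algorithm \cite{CKR04,FKT19}, whose membership test we use in an additive form. Keeping one connection for each pair of nearby clusters, and using sampling to bound the number of such clusters, are standard in spanner constructions \cite{BS07}. Randomly shifted Voronoi cells are due to Miller, Peng and Xu \cite{MPX13}, and we analyze them through exponential clocks \cite{BNS13}. Filtser \cite{Fil20} used such shifts for sparse partitions, and reduced \SPR\ to scattering partitions. The use of the Local Lemma in doubling metrics goes back to \cite{GKL03}. The argument that bounds the number of Steiner vertices is from \cite{KNZ14}.

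Corollary~\ref{cor:hops} resembles the shortcut partitions of \cite{CCLMST24}, except that our paths need not stay near a shortest path. Random minors, with guarantees only in expectation, are studied in \cite{EGKRTT14,LMM13}.

\section{Preliminaries}

Let $D(v)=d_G(v,K)$. A \emph{terminal partition} splits $V$ into connected parts $V_t\ni t$, one for each $t\in K$. Its minor has an edge of weight $d_G(t,t')$ whenever $V_t$ and $V_{t'}$ are adjacent, so $d_M\ge d_G$ automatically. The \emph{strong diameter} of a set $C$ is the diameter of $G[C]$. For a family of disjoint connected clusters, the \emph{hop distance} is the unweighted distance in their adjacency graph.

We take $\ddim\ge1$. A set of terminals with pairwise distances in $[\delta,\rho]$ has size $(2\rho/\delta)^{O(\ddim)}$ \cite{GKL03}. We use two standard probabilistic facts.
\begin{itemize}
\item \emph{Chernoff bound.} A sum of independent $[0,1]$-valued variables with mean at most $h/6$ is at least $h$ with probability at most $2^{-h}$.
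\item \emph{Local Lemma.} Consider finitely many events determined by independent variables. Suppose each has probability at most $\pi$ and shares variables with at most $N$ others. If $e\pi(N+1)\le1$, then some outcome avoids all of them.
\end{itemize}

The next lemma says that $m$ races run with the same clocks have only $O(m)$ near-winners in total.

\begin{lemma}\label{lem:clocks}
Let $(E_i)$ be finitely many independent exponential variables of mean $1$, and let $w^1,\dots,w^m$ be nonzero nonnegative vectors. Set $T_j=\min_i E_i/w^j_i$. Let $N$ count the indices $i$ such that $E_i\le e^2w_i^jT_j$ for some $j$. Then $\Pr[N\ge16(m+h)]\le e^{-h}$ for all $h\ge0$.
\end{lemma}

\begin{proof}
For $j=1,\dots,m$, reveal $T_j$ and an index attaining it. Let $\theta_i^j=\max_{l\le j}w_i^lT_l$, with $\theta_i^0=0$, and let $\Theta_j=\sum_i\theta_i^j$. After step $j$, each revealed index has $E_i=\theta_i^j$. By memorylessness, the differences $E_i-\theta_i^j$ for the other indices are independent exponentials of mean $1$.

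Condition on the first $j-1$ steps. Then $\Theta_j-\Theta_{j-1}=g(T_j)$, where $g(t)=\sum_i\max\{0,w_i^jt-\theta_i^{j-1}\}$ is continuous, nondecreasing and unbounded. Given $a>0$, choose $t$ with $g(t)=a$. If a revealed index contributes to $g(t)$, then $T_j<t$. Otherwise $\Pr[T_j>t]\le e^{-g(t)}$. In both cases $\Pr[\Theta_j-\Theta_{j-1}>a]\le e^{-a}$. It follows that $\EX e^{\Theta_m/2}\le2^m$.

After step $m$, each unrevealed index is counted in $N$ independently, with probability at most $e^2\theta_i^m$. For $\eta=1/(2e^2)$ we get $\EX(1+\eta)^{N-m}\le\EX e^{\Theta_m/2}\le2^m$. Markov's inequality completes the proof, as $\ln(1+\eta)>1/16$.
\end{proof}

\section{Growing Clusters}\label{sec:grow}

In this section and the next, all edge weights are at most $1$, and $D(v)\le1$ for all $v$.

We create disjoint connected clusters over time, and never modify a finished cluster. Their union $U$ is the set of \emph{covered} vertices, and $H=G[V\setminus U]$. The state is \emph{closed} if every uncovered vertex $v$ has a path of length $D(v)$ to a terminal inside $H$. The empty state is closed.

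A \emph{gap} of a path is a maximal subpath of uncovered vertices. A \emph{route} is a path with covered endpoints that meets each cluster in at most one subpath, and whose gaps have total length at most $40$. Its \emph{size} is the number of clusters it meets, which exceeds its number of gaps.

When clusters are added or enlarged, we \emph{shortcut} a route as follows. Scan it from its start. On entering a cluster, move inside that cluster to the last vertex of the route that lies in it, and continue from there. The result is a route with the same endpoints. It meets only clusters that the old path meets, and its gaps are disjoint subpaths of the old gaps.

A family of routes is \emph{$\tau$-sparse} if every route has size at most $\tau$, and for every uncovered $x$, at most $\tau$ routes have a gap vertex within $H$-distance $40$ of $x$.

\begin{lemma}[Procedure \Grow]\label{lem:grow}
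Consider a closed state, a $\tau$-sparse family of routes with $\tau\ge100$, and a set $A$ of uncovered vertices, called triggers. We can add new clusters so that the following hold.
\begin{enumerate}
\item Each new cluster has strong diameter at most $16$, and contains a terminal and a trigger.
\item Every vertex within $H$-distance $1$ of $A$ becomes covered, and the new state is closed.
\item After shortcutting, each route of size $m$ has size $O(m+\log\tau)$. A route that meets no new cluster is unchanged.
\end{enumerate}
\end{lemma}

The procedure computes two weighted Voronoi diagrams, whose weights come from the next lemma. There, $J$ is an induced subgraph of $H$. A \emph{site} $i$ is a set $S_i\subseteq V(H)$ of $H$-diameter at most $7$, together with a function $d_i:V(J)\to[0,\infty]$. We require that $d_i(v)\ge d_H(S_i,v)$, and that $d_i(u)\le d_i(v)+w(uv)$ for every edge $uv$ of $J$. Write $\delta(v)=\min_id_i(v)$.

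\begin{lemma}\label{lem:bonus}
Let $\tau\ge100$. Consider finitely many sites, and a family of bundles, where a bundle $B$ consists of $m_B\le\tau$ paths in $J$ of total length at most $40$. Suppose every vertex is within $H$-distance $40$ of at most $\tau$ bundles. Then there are bonuses $\beta_i\in[0,\frac52]$ with the following property. For every bundle $B$, only $O(m_B+\log\tau)$ sites minimize $d_i(v)-\beta_i$ at some vertex $v$ of $B$ with $\delta(v)\le5$.
\end{lemma}

\begin{proof}
Let $\mu=20\ln\tau$. On each bundle $B$, greedily choose at most $m_B+40\mu\le\tau^2$ \emph{mesh points}, so that each vertex of $B$ is within distance $1/\mu$ of one along its path. Discard the mesh points $x$ with $\delta(x)>6$. Every remaining mesh point $x$ \emph{marks} one site attaining $\delta(x)$. The \emph{candidates} of $x$ are the marked sites with $d_i(x)\le8$.

Two mesh points with a common candidate are at $H$-distance at most $23$. Hence a mesh point has at most $\tau^3$ candidates, a bundle has at most $\tau^5$, and a site is a candidate for at most $\tau$ bundles.

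Unmarked sites get $\beta_i=0$. Marked sites get $\beta_i=2-(\ln E_i)/\mu$, for independent exponentials $E_i$ of mean $1$. The bad event of a marked site is $\beta_i\notin[\frac32,\frac52]$, which has probability at most $2e^{-\mu/2}$. For a bundle $B$, apply Lemma~\ref{lem:clocks} with one vector for each of its mesh points $x$, where $w_i^x=e^{-\mu d_i(x)}$ for candidates of $x$ and $w_i^x=0$ otherwise. The bad event of $B$ is $N\ge16(m_B+41\mu)$, which has probability at most $e^{-\mu}$. Every bad event has probability at most $2\tau^{-10}$ and shares variables with at most $2\tau^6$ others. By the Local Lemma we can avoid them all.

Let $i$ be a minimizer at a vertex $v$ of $B$ with $\delta(v)\le5$, and let $x$ be a mesh point within $1/\mu$ of $v$. This point was not discarded. The site marked by $x$ has value at most $\delta(v)+2/\mu-\frac32<\delta(v)$ at $v$, so $i$ is marked. Also $d_i(v)\le\delta(v)+\frac52$, so $i$ is a candidate of $x$. For every candidate $j$ of $x$ we have $d_i(x)-\beta_i\le d_j(x)-\beta_j+2/\mu$, that is, $E_i/w_i^x\le e^2E_j/w_j^x$. Thus $i$ is counted in $N$.
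\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
The gaps of each route form a bundle. Ties between sites are broken by a fixed order.

\emph{Phase 1.} Apply Lemma~\ref{lem:bonus} with $J=H$, where the sites are the uncovered terminals and $d_t=d_H(t,\cdot)$. Since the state is closed, $\delta=D\le1$. Put each vertex in the cell of the terminal minimizing $d_t-\beta_t$. If $v$ is in the cell of $t$, then so is every vertex on a shortest path from $t$ to $v$ in $H$, and $d_t(v)\le\frac72$. Keep the cells that contain a trigger, call them \emph{seeds}, and discard the others. Shortcut the routes through the seeds. A route of size $m$ now has size $O(m+\log\tau)$.

\emph{Phase 2.} Let $J$ be $H$ minus the seeds. The sites are the seeds, and $d_i(v)$ is the minimum length of a path from seed $i$ to $v$ whose other vertices lie in $J$. Apply Lemma~\ref{lem:bonus} to the current gaps, with $\tau$ increased by a constant factor. Let $f(v)=\min_i(d_i(v)-\beta_i)$. Add $v\in V(J)$ to its minimizing seed if
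\begin{equation}\label{eq:test}
f(v)\le1+D(v).
\end{equation}
The enlarged seeds are the new clusters.

Suppose $v$ joins seed $i$, so that $d_i(v)\le\frac92$. Let $u\in V(J)$ lie on a path realizing $d_i(v)$, at distance $a$ from $v$ along it. Then $i$ also wins at $u$, and $f(u)=f(v)-a\le1+D(u)$, so $u$ joins seed $i$ too. Each cluster therefore has radius at most $\frac72+\frac92=8$ around its terminal, which proves Item~1. Every vertex satisfying \eqref{eq:test} has $\delta(v)\le5$, so shortcutting again gives Item~3.

If $v\in V(J)$ is within $H$-distance $1$ of a trigger, then $f(v)\le\delta(v)\le1$, and $v$ is covered. To check closedness, let $v\in V(J)$, and take a path of length $D(v)$ in $H$ from $v$ to $K$. Suppose $u\ne v$ is its first newly covered vertex. If $u$ is in a seed, then $f(v)\le D(v)$. Otherwise $f(v)\le f(u)+D(v)-D(u)\le1+D(v)$. In both cases $v$ is covered, a contradiction. So the path of a vertex that stays uncovered also stays uncovered.
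\end{proof}

\section{Clustering with Few Hops}\label{sec:hops}

We now use \Grow\ to cluster the whole graph.

\begin{theorem}\label{thm:hops}
Let $G$ be connected, with edge weights at most $1$ and $D(v)\le1$ for all $v$. Let $\kappa\ge1$. Suppose that for all $\rho\ge\delta\ge1$, every ball of radius $\rho$ contains at most $(2\rho)^\kappa$ vertices, and at most $(2\rho/\delta)^\kappa$ members of any set of terminals with pairwise distances at least $\delta$.

Then $V$ has a partition into clusters of strong diameter at most $16$, each containing a terminal, such that the clusters of any two vertices at distance at most $1$ are at hop distance $O(\sqrt\kappa)$.
\end{theorem}

We use the parameters
\[
p=40,\qquad q=60,\qquad\gamma=17(p+q+1),\qquad\lambda=\lceil c\sqrt\kappa\,\rceil,\qquad\epsilon=e^{-(\gamma+1)\lambda},
\]
where $c$ is a sufficiently large absolute constant. In bounds of the form $O(\lambda)$, the hidden constant does not depend on $c$.

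\subsection{The Algorithm}

Let $R$ be a maximal set of terminals at pairwise distances at least $\lambda$. Its members are the \emph{roots}. Every cluster is labeled by a root, and the \emph{territory} $T_s$ is the union of the clusters labeled $s$. We initialize by calling \Grow\ with triggers $R$ and no routes. Each resulting cluster contains exactly one root, which is its label.

A \emph{link} is a path of length at most $40$ whose endpoints lie in different territories and whose interior is uncovered. For $S\subseteq R$, the procedure $\Expand(S)$ has two steps.
\begin{enumerate}
\item For every pair of territories currently joined by a link, choose one such link and add it to the family of routes. These routes are the \emph{connectors}.
\item Call \Grow, with the uncovered neighbors of $\bigcup_{s\in S}T_s$ as triggers. Each new cluster takes the label of an adjacent older cluster whose label is in $S$.
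\end{enumerate}

Each root has an integer \emph{allowance} $a_s$, initially $\lambda$. The algorithm runs for $\lambda+1$ rounds. Let $U_0$ and $H_0$ be the covered set and the uncovered graph at the start of a round. The \emph{collar} consists of the vertices of $H_0$ within $G$-distance $q$ of $U_0$. A round has five steps.

\begin{enumerate}
\item[(a)] \emph{Choose jumps.} Choose an integer $b_s\in[0,a_s]$ for each root, as specified in Lemma~\ref{lem:potential}. Call $s$ a \emph{jumper} if $b_s\ge1$.
\item[(b)] \emph{Plan the jumps.} Process the roots in a fixed order, specified in Section~\ref{sec:sparse}. A walk is \emph{admissible} for $s$ if
\begin{itemize}
\item it starts in $T_s$, and its other vertices lie in $H_0$ outside the buffers of earlier roots; and
\item it visits the collar only within its initial portion of length $17q$.
\end{itemize}
The \emph{core} of $s$ is the set of vertices of $H_0$ reached by admissible walks of length at most $b_s$. The \emph{buffer} of $s$ is the set of vertices within $H_0$-distance $p$ of its core.
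\item[(c)] \emph{Jump.} While some core vertex is uncovered, call \Grow. The triggers are, over all $s$, the uncovered vertices of the core of $s$ that are adjacent to $T_s$. A new cluster that meets the core of $s$ gets label $s$.
\item[(d)] \emph{Fill the buffers.} Call $\Expand(S)$ a total of $p$ times, where $S$ is the set of jumpers.
\item[(e)] \emph{Fill the collar.} Call $\Expand(R)$ a total of $q$ times. Then set $a_s\leftarrow a_s-b_s+1$ for all $s$.
\end{enumerate}

Distinct cores are at $H_0$-distance more than $p=40$. Hence the labels in step (c) are well defined, and every vertex in the core of $s$ gets label $s$. Moreover, vertices that get different labels in step (c) are at $H_0$-distance more than $8$.

Every call to \Grow\ is given all connectors chosen so far. Lemma~\ref{lem:connectors} will show, by induction over the calls, that they are $\tau$-sparse for some $\tau=e^{O(\lambda)}$.

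\paragraph{Progress.}
Take a walk that starts at a covered vertex. Suppose that in each of $i$ consecutive calls to \Grow, every uncovered vertex that follows a covered vertex on the walk is a trigger. Then these calls cover the initial portion of length $i$. Indeed, let $v$ be a vertex of that portion that is uncovered after $i-1$ calls, and let $u$ follow the last covered vertex before $v$. By induction $u$ lies beyond length $i-1$. So $u$ is a trigger within distance $1$ of $v$ through uncovered vertices, and the next call covers $v$.

We use this observation in three ways.
\begin{itemize}
\item In step (c), the core of $s$ is covered within $b_s$ calls. All core vertices in the collar are covered within $17q$ calls.
\item Step (d) covers all buffers. Here we use that, until this step ends, every covered vertex of $H_0$ is labeled by a jumper.
\item Any $i$ consecutive calls to $\Expand(R)$ cover all vertices within distance $i$ of the covered set. So step (e) covers the collar. All of $V$ is covered at the end, since every vertex is within distance $\lambda+1$ of $R$.
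\end{itemize}

\paragraph{Extent of a territory.}
A vertex added to $T_s$ by \Expand\ is reached from the previous $T_s$ by a path of length at most $17$ through its own cluster. A vertex added in step (c) is within $H_0$-distance $16$ of the core of $s$. Hence every vertex added during a round is reached from the initial $T_s$, through $H_0$, by a walk of length at most $b_s+\gamma$.

The values $b_s$ sum to at most $2\lambda$ over all rounds, and always $1\le a_s\le3\lambda$. Therefore the territory and the buffer of $s$, and all its admissible walks of length at most $a_s$, stay within distance $L-80$ of $s$, where $L=4\gamma\lambda$. In each round at most $b_s+p+q$ calls add clusters to $T_s$. Thus
\begin{equation}\label{eq:depth}
\text{every cluster labeled $s$ is within $O(\lambda)$ hops of the cluster containing $s$.}
\end{equation}

\subsection{Sparsity Analysis}\label{sec:sparse}

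For an uncovered vertex $x$, let $r_s(x)\in(0,\infty]$ be the minimum length of a path from $T_s$ to $x$ whose other vertices are uncovered. Write $r_s^0(x)$ for its value at the start of the current round. At any time during the round,
\begin{equation}\label{eq:drift}
r_s(x)\ge r_s^0(x)-b_s-\gamma.
\end{equation}
Let $I(x)$ be the set of roots within distance $L$ of $x$. It contains every $s$ that ever has $r_s(x)\le80$, and $|I(x)|\le(8\gamma)^\kappa\le e^{\lambda^2/10}$. We track two potentials,
\[
Z(x)=\sum_{s\in I(x)}e^{-\lambda r_s(x)}
\qquad\text{and}\qquad
Y(x)=\sum_{s\in I(x)}e^{-\lambda a_s}.
\]
The first measures how crowded $x$ is. The second accounts for roots whose allowance is too small to reach $x$.

To fix the order in step (b), greedily color the roots with $\chi\le(16\gamma)^\kappa$ colors so that distinct roots within distance $2L$ get different colors. Process them by increasing color.

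\begin{lemma}\label{lem:potential}
Let $Z^*=e^{(2\gamma+4)\lambda}$. The values $b_s$ can be chosen so that, at the start of every round, every uncovered $x$ has $Y(x)\le e^{2\lambda}$ and $Z(x)\le Z^*$. Moreover, $Z(x)\le2e^{\gamma\lambda}Z^*$ at all times at which $x$ is uncovered.
\end{lemma}

\begin{proof}
Initially $Y(x)\le e^{\lambda^2/10-\lambda^2}\le1$. All roots but one have $r_s(x)\ge\lambda/2-16$, so $Z(x)\le2$.

Assume the bounds hold at the start of a round. Draw the $b_s$ independently, with
\[
\Pr[b_s=b]=\epsilon e^{-\lambda b}\qquad(b=1,\dots,a_s),
\]
and with the remaining probability on $0$. Let $r'_s(x)$ be the minimum length of a walk to $x$ that is admissible for $s$. It depends only on the draws of earlier roots. For each $x\in V(H_0)$ we define three bad events, in which all sums range over $s\in I(x)$.

\emph{Event 1:} $\sum e^{-\lambda(a_s-b_s+1)}>e^{2\lambda}$. The terms are independent and lie in $[0,1]$. Since $\EX e^{\lambda b_s}\le1+3\lambda\epsilon\le2$, the mean of the sum is at most $2e^{-\lambda}Y(x)\le2e^\lambda$.

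\emph{Event 2:} $\sum_{s:\,b_s\ge1}\min\{1,e^{-\lambda(r_s^0(x)-b_s-\gamma)}\}>Z^*/2$. The mean of this sum is at most
\[
3\lambda\epsilon e^{\gamma\lambda}Z(x)\le3\lambda e^{-\lambda}Z^*\le Z^*/12.
\]
By the Chernoff bound, each of these two events has probability at most $2^{-e^\lambda}$.

\emph{Event 3:} $x$ lies in no core, and $\sum_{s:\,r'_s(x)\le a_s}e^{-\lambda r'_s(x)}>e^{2\lambda}/\epsilon$. Let $\pi_s=\epsilon e^{-\lambda(r'_s(x)+1)}$ for the roots appearing in this sum, and $\pi_s=0$ for all others. Given the earlier draws, $x$ enters the core of $s$ with probability at least $\pi_s$, because $b_s=\lceil r'_s(x)\rceil$ suffices. Consider the indicator that $x$ is in no core so far, multiplied by the exponential of the sum of the $\pi_s$ so far. Since $(1-\pi)e^\pi\le1$, this is a supermartingale. Event 3 implies $\sum\pi_s>e^\lambda$, so its probability is at most $\exp(-e^\lambda)$.

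The admissible walks for $s$ of length at most $a_s$ can be obstructed only by buffers of earlier roots within distance $2L$ of $s$, and those roots have smaller colors. So the events of $x$ depend only on the draws of roots within distance $3L\chi$ of $x$. Each event thus shares variables with at most $3(12L\chi)^\kappa=\exp(O(\lambda^4))$ others. Its probability is at most $2^{-e^\lambda}$, so by the Local Lemma we can choose the $b_s$ to avoid all bad events.

Avoiding Event 1 maintains the bound on $Y$. By \eqref{eq:drift} and Event 2, the jumpers contribute at most $Z^*/2$ to $Z(x)$ at any time in the round. By \eqref{eq:drift}, the other roots contribute at most $e^{\gamma\lambda}Z^*$. This proves the last assertion of the lemma.

It remains to bound the contribution of the non-jumpers at the end of the round. Let $x$ be still uncovered, so that it lies in no core, and let $b_s=0$. The territory $T_s$ grew only in step (e), after all buffers were covered. Hence each of its new vertices is reached from the initial $T_s$ by a walk in $H_0$ of length at most $17q$ that avoids all buffers. Continue such a walk along a path realizing $r_s(x)$. The remaining vertices are still uncovered, so they avoid the buffers and the collar. The whole walk is admissible, and so $r'_s(x)\le r_s(x)+\gamma$.

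We bound the roots with $r'_s(x)\le a_s$ using Event 3, and the others using the value of $Y(x)$ at the start of the round. The non-jumpers contribute at most
\[
e^{\gamma\lambda}\sum e^{-\lambda r'_s(x)}
\le e^{\gamma\lambda}\big(e^{2\lambda}/\epsilon+e^{2\lambda}\big)
\le2e^{(2\gamma+3)\lambda}\le Z^*/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:connectors}
There is $\tau=e^{O(\lambda)}$ such that the connectors are $\tau$-sparse at every call to \Grow. Every connector has size $O(\lambda)$ at all times.
\end{lemma}

\begin{proof}
Suppose a connector has a gap vertex within $H$-distance $40$ of an uncovered vertex $x$. When the connector was chosen, both of its labels had $r_s(x)\le80$. By Lemma~\ref{lem:potential}, at most $e^{80\lambda}\cdot2e^{\gamma\lambda}Z^*=e^{O(\lambda)}$ roots had this property at that time. Each of the $O(\lambda)$ calls to \Expand\ chooses at most one connector per pair of roots. So at most $\tau=e^{O(\lambda)}$ connectors are near $x$, and we may take $\tau\ge e^\lambda$.

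A connector starts with size $2$, and its gap vertices are within distance $40$ of the covered set. They are therefore all covered by the end of the following round. Until then there are at most $2(p+q)$ calls to \Expand, and one execution of step (c). After the first $17q$ calls in that step, all triggers lie outside the collar. The clusters created from then on are at distance more than $q-16>40$ from $U_0$, so they miss the connector.

Thus only $O(1)$ calls change the connector. By Item 3 of Lemma~\ref{lem:grow}, its size remains $O(\log\tau)=O(\lambda)$. This is at most $\tau$ for large $c$, which completes the induction over the calls.
\end{proof}

\subsection{Hop Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:hops}]
Let $\Lambda$ be the graph on $R$ in which two roots are adjacent if a connector was ever chosen between their territories. By \eqref{eq:depth} and Lemma~\ref{lem:connectors}, clusters whose labels are equal or adjacent in $\Lambda$ are $O(\lambda)$ hops apart. It therefore suffices to show that, for every path $P$ of length at most $1$, the set of labels on $P$ has diameter $O(1)$ in $\Lambda$.

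A \emph{stage} is the initialization, one call to \Expand, or one entire execution of step (c). Once $P$ has a covered vertex, the next call to $\Expand(R)$ covers the rest of $P$. So at most $p+3$ stages cover vertices of $P$. We show that each increases the diameter by at most $2$. The initialization puts at most one label on $P$, because the roots are far apart.

Suppose a call to \Expand\ gives label $s$ to a vertex $y\in P$. Just before the call, $r_s(y)\le17$. If $P$ already had a covered vertex, continue from $y$ along $P$ until first reaching one. This shows that either $s$ was already a label on $P$, or a link joined $T_s$ to the territory of such a label. In the second case the call chose a connector for that pair. If $P$ had no covered vertex, then any two new labels on $P$ were joined by a link of length at most $35$, so they are adjacent in $\Lambda$.

Now suppose step (c) gives label $s$ to $y\in P$. Let $P'$ be the maximal subpath of $P$ in $H_0$ containing $y$. Every vertex of $P'$ covered in this step gets label $s$, since different labels are more than $8$ apart in $H_0$. If $P'=P$, then $s$ is the only label on $P$. Otherwise let $z\in U_0$ be a vertex of $P$ next to $P'$. If the label of $z$ is not $s$, then the subpath from $z$ to the first covered vertex of $P'$ is a link. The call to \Expand\ that immediately follows chooses a connector for these two labels.
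\end{proof}

\section{\SPR\ for Doubling Nets}

In this section we deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale so that $\Delta=1/6$. Let $N$ be a maximal set of terminals at pairwise distances at least $\Delta$. Every vertex is within distance $2\Delta$ of $N$.

\emph{Reducing the graph.} Break ties between shortest paths consistently, so that any two of them intersect in a subpath or not at all. Let $G'$ consist of $N$ and the shortest paths between pairs of $N$ at distance at most $1$. For distinct $s,s'\in N$, a shortest path between them in $G$ splits into at most $2d_G(s,s')/\Delta$ pieces of length at most $2\Delta$. Moving the ends of the pieces to nearest points of $N$ gives a sequence with consecutive distances at most $6\Delta=1$. Hence $G'$ is connected, and
\begin{equation}\label{eq:spanner}
d_G(s,s')\le d_{G'}(s,s')\le12\,d_G(s,s').
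\end{equation}

Obtain $G''$ from $G'$ by suppressing the vertices of degree $2$ outside $N$. Each edge of $G''$ is a subpath of a chosen path, so its weight is at most $1$. Every vertex of $G''$ is within distance $1$ of $N$.

A vertex of $G''$ outside $N$ is an end of the intersection of two chosen paths. The paths that meet a ball of radius $\rho\ge1$ have their endpoints among $(2\rho)^{O(\ddim)}$ points of $N$. So the ball contains $(2\rho)^{O(\ddim)}$ vertices of $G''$. By \eqref{eq:spanner}, the packing bound for subsets of $N$ also carries over to $G''$. Thus Theorem~\ref{thm:hops} applies to $G''$, with terminals $N$ and $\kappa=O(\ddim)$.

\emph{Extending the clusters.} Give the suppressed vertices of each edge of $G''$ to the cluster of one of its endpoints. Then attach the rest of $V$ along a shortest-path forest of $G$ rooted at $V(G')$. Adjacent clusters stay adjacent, and strong diameters are now at most $19$.

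Each $t\in K$ shares its cluster with a vertex of $G''$ at $G$-distance at most $2$, and that vertex is within $G''$-distance $1$ of $N$. A path of length $\ell$ in $G''$ splits into at most $2\ell+1$ subpaths of length at most $1$. Together with \eqref{eq:spanner}, this shows that the clusters of $t,t'\in K$ are at hop distance $O(\sqrt{\ddim})\cdot(d_G(t,t')+1)$.

\emph{Splitting the clusters.} In each cluster $C$, take a shortest-path tree of $G[C]$ rooted at a terminal $t_C$. Assign each vertex to its nearest ancestor that is a terminal, counting the vertex itself. This gives a terminal partition, and we let $M$ be its minor. Following the tree shows that $d_M(t,t_C)\le19$ for every terminal $t\in C$. If $C$ and $C'$ are adjacent, then $M$ has an edge of weight at most $39$ between a terminal of $C$ and a terminal of $C'$, so $d_M(t_C,t_{C'})\le77$. Each hop therefore costs $O(1)=O(\Delta)$, and the theorem follows.
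\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scale}]
Take the subgraph formed by $K$ and one shortest path for each pair of terminals at distance at most $\Delta$. In each of its components, the terminals are $\Delta$-dense and have doubling dimension $O(\log k)$. Apply Theorem~\ref{thm:main} to each component, and extend the resulting parts to a terminal partition of $G$. The extension only adds edges to the minor, and measuring the edges by $d_G$ only shortens them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hops}]
Scale so that $\Delta=16$, and delete the edges of weight more than $1$. Apply Theorem~\ref{thm:hops} to each component, with all vertices as terminals and $\kappa=\log_2n$. A shortest path of length $\ell$ splits into $O(\ell+1)$ pieces, each of which is a deleted edge or has length at most $1$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

The following construction is due to Chen and Tan \cite{CT24}, and the bound $\Omega(\sqrt{\log k})$ is due to \cite{CCCZ26}. We include a proof to confirm that it applies to nets and to a single scale. Since $\ddim\le\lceil\log_2k\rceil$, it also gives the lower bound $\Omega(\sqrt{\ddim})$.

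\begin{theorem}\label{thm:lower}
For infinitely many $k$, there is a graph with a net of $k$ terminals at some scale $\Delta$ with the following property. In every minor $M$ on the terminals with $d_M\ge d_G$, some pair with $d_G(t,t')\le3\Delta$ has $d_M(t,t')=\Omega(\sqrt{\log k})\cdot\Delta$.
\end{theorem}

\begin{proof}
Take a connected cubic graph on $k$ vertices with unit weights and girth $g=\Omega(\log k)$, where $g\ge16$. Attach to each vertex $v$ a pendant terminal $t_v$ by an edge of weight $\Delta=\lfloor\sqrt g\rfloor$. The terminals form a net. We may assume that $M$ is the minor of a terminal partition, since enlarging branch sets and lowering edge weights to $d_G$ only decreases distances. Suppose that all pairs at distance at most $3\Delta$ have $d_M\le\Delta^2/10$.

Let a vertex $v$ of the cubic graph belong to $V_t$ with $t\ne t_v$. Then $t$ is the only neighbor of $t_v$ in $M$. Some other terminal is within distance $3\Delta$ of $t_v$, so $d_G(t,v)\le g/10$. It follows that each part $V_t$ induces a tree, in which the paths from $t$ are shortest paths.

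The parts thus contain at most $k$ of the $3k/2$ cubic edges, so at least a third of these edges are cut. Each edge of a uniformly random non-backtracking walk is uniformly distributed. Hence some path $P$ with $\Delta$ edges contains at least $\Delta/3$ cut edges. Let $t,t'$ be the terminals attached to its ends.

Each edge of $M$ corresponds to a path through two parts and a single cut edge. This path has fewer than $g/2$ cubic edges, so it is a shortest path, and its length is the weight of the edge. A shortest path from $t$ to $t'$ in $M$ therefore yields a walk in $G$ of length at most $g/10$. By the girth, this walk traverses every edge of $P$. So the path in $M$ has at least $\Delta/3$ edges, each of weight at least $2\Delta$. This contradicts $d_M(t,t')\le\Delta^2/10$.
\end{proof}

\end{document}
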